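\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{\Large OPAQUE SETS IN HIGH DIMENSIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
How small can a $k$-dimensional set be if it blocks every $(d-k)$-flat passing
through a given convex body in $\RR^d$? Such a set is called \emph{opaque}, or
a \emph{barrier}; it need not be connected. Crofton's formula gives a lower
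bound, and for blocking lines this bound is within a factor $2$ of the truth.
We show that for hyperplanes it has the wrong exponent, and we find the right
one. The shortest set of curves meeting all hyperplanes through the unit cube
has length $d^2$, and for the unit ball it has length $d^{3/2}$, both up to a
factor $O(\log^{3/2} d)$. The Crofton bounds are $d$ and about $\sqrt{2\pi d}$.
We also prove that the Crofton bound for blocking the $m$-flats through a ball
is tight up to a constant factor if and only if $m$ stays bounded. Finally, the
number of balls of radius $\eps \le 1/3$ needed to block all hyperplanes through
the unit ball is $\Theta(d/\eps)$. The main tool is a random walk on
hyperplanes which, given a short set of segments, stops at a hyperplane that
crosses the cube and misses every segment.
\end{abstract}

\section{Introduction} \label{sec:intro}

The study of sets that meet all lines through a planar convex body goes back to
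Mazurkiewicz~\cite{Ma16} and Bagemihl~\cite{Ba59}; see
also~\cite[Problem~A30]{CFG91}. Versions in higher dimensions have been
considered by Brakke~\cite{Br92} and by Asimov and Gerver~\cite{AG08}. Let $C$
be a convex body in $\RR^d$ and write $d=k+m$, with $k,m \ge 1$. A
\emph{$k$-barrier} for $C$ is a $k$-rectifiable set that meets every $m$-flat
meeting $C$. It may have any number of components, and they may be placed
anywhere in space. Let $b_k(C)$ be the infimum of the $k$-dimensional measures
of these barriers. Thus $b_1(C)$ is the length needed to block hyperplanes, and
$b_{d-1}(C)$ is the area needed to block lines. We write $B^d$ for the unit
ball and $Q^d=[-1/2,1/2]^d$ for the unit cube.

The classical lower bound comes from Crofton's formula: $b_k(C) \ge V_k(C)$,
where $V_k$ is the $k$th intrinsic volume. In the plane this is the
half-perimeter bound of Jones~\cite{J64}. For lines in any dimension it is half
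the surface area, so the boundary of $C$ shows that it is off by a factor of at
most $2$.

\emph{Does the Crofton bound always have the right order of magnitude, and if
not, how do the smallest barriers grow with the dimension?} For hyperplanes the
easy bounds are far apart. A connected set meets every hyperplane that meets
its convex hull. So the $d$ diagonals of a cross-polytope containing $C$ form a
$1$-barrier, and
\begin{equation} \label{eq:easy}
d \le b_1(Q^d) \le d^2, \qquad
(1-o(1))\sqrt{2\pi d} \le b_1(B^d) \le 2d^{3/2}.
\end{equation}
To our knowledge, no lower bounds of larger order were known for unrestricted
barriers.

\paragraph{Connected barriers and other related work.}
For a barrier consisting of a single curve, the problem is to find a short
curve whose convex hull contains $C$. For $C=B^d$, Antoniadis, Hoeksma,
Kisfaludi-Bak and Schewior~\cite{AHKS22} obtained the bounds $\Omega(d)$ and
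$O(d^{3/2})$. Bansal, Kuszmaul and Kuszmaul~\cite{BKK23} proved a lower bound of
$d^{3/2}$ up to logarithmic factors, and Nazarov proved the sharp bound
$\Omega(d^{3/2})$; see~\cite[Appendix]{GW22}. These arguments produce a
hyperplane with the whole curve on one side. They do not apply without
connectivity, since a set of arbitrarily small length can have an arbitrarily
large convex hull. The hyperplane has to pass \emph{between} the pieces, whose
number is not bounded.

Disconnected barriers are hard to handle already in the plane. Jones's bound for
the square was first improved by Kawamura, Moriyama, Otachi and
Pach~\cite{KMOP19} and, for barriers near the square, by Dumitrescu and
Jiang~\cite{DJ14}; see also~\cite{KP25}. A discrete variant, in which every line
has to pass within distance $\eps$ of a finite point set, is due to
L.~Fejes T\'oth~\cite{FT74}. For the unit disk it is known as the point goalie
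problem~\cite{RS03}. A single direction shows that $1/\eps$ points are needed,
and the same count applies to hyperplanes through $B^d$.

\paragraph{Our results.}
In Section~\ref{sec:T1} we show that the upper bounds in~\eqref{eq:easy} are
correct up to a logarithmic factor.

\begin{theorem} \label{T1}
For every $d \ge 2$,
$$ b_1(Q^d) \ge 10^{-6}\,\frac{d^2}{(\ln d)^{3/2}}
\qquad\text{and}\qquad
b_1(B^d) \ge 2\cdot 10^{-6} \left(\frac{d}{\ln d}\right)^{3/2}. $$
\end{theorem}

Let $\rho(k,m)=b_k(B^{k+m})/V_k(B^{k+m})$ be the factor by which the Crofton
bound falls short for the ball. In Section~\ref{sec:T2} we prove:

\begin{theorem} \label{T2}
There are absolute constants $c_1,c_2>0$, and a constant $c(m)$ depending only
on $m$, such that for all $k,m\ge1$ and $d=k+m$,
$$ \frac{c_1\, m}{(\ln (m+1))^{3/2}} \le \rho(k,m) \le
\min\left\{ c_2\, k^3 \ln (2k)\, d,\ c(m) \right\}. $$
In particular, $\rho$ is bounded on a set of pairs $(k,m)$ if and only if $m$ is
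bounded on that set.
\end{theorem}

Hence for fixed $m$ the order of $b_{d-m}(B^d)$ is exactly that of the Crofton
bound. For fixed $k$ we have $V_k(B^d)=\Theta(d^{k/2})$, so $b_k(B^d)$ equals
$d^{1+k/2}$ up to a factor $O(\log^{3/2} d)$. For the discrete variant, treated
in Section~\ref{sec:T3}, no logarithm is lost.

\begin{theorem} \label{T3}
If finitely many balls of radius at most $1/3$ meet all hyperplanes that meet
$B^d$, then the sum of their radii exceeds $d/144$. For $0<\eps\le 1/3$, the
least number of balls of radius $\eps$ with this property is $\Theta(d/\eps)$,
with absolute implied constants.
\end{theorem}

\section{Preliminaries} \label{sec:prelim}

\paragraph{Definitions and notations.}
We write $\HH^k$ for the $k$-dimensional Hausdorff measure and $\kappa_j$ for
the volume of $B^j$. A Borel set $\Gamma$ is \emph{$k$-rectifiable} if
$\HH^k(\Gamma)<\infty$ and, apart from an $\HH^k$-null set, $\Gamma$ is covered
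by countably many $k$-dimensional $C^1$ submanifolds. For $k=1$ this includes
every countable union of curves of finite total length.

The following reduction is analogous to the planar one in~\cite{DJP14,KMOP19}.

\begin{lemma} \label{L:segments}
Let $\Gamma$ be a $1$-barrier for $C$ and let $L>\HH^1(\Gamma)$. Then $C$ has a
$1$-barrier made of finitely many segments of total length less than $L$.
\end{lemma}
\begin{proof}
Let $X(x,r)$ be the cross formed by the $d$ axis-parallel segments of length
$4r\sqrt d$ centered at $x$. Its convex hull contains the ball of radius $2r$
about $x$. Fix $\eta>0$. By rectifiability and outer regularity of arc length,
$\Gamma$ can be covered by countably many compact $C^1$ arcs of total length at
most $\HH^1(\Gamma)+\eta$, together with countably many balls whose radii add up
to at most $\eta$. After subdivision, an arc with endpoints $x,y$ lies within
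distance $r=\eta|x-y|$ of its chord. Replace it by the union of the chord,
$X(x,r)$ and $X(y,r)$. Replace a ball with center $x$ and radius $r$ by
$X(x,r)$.

Each replacement is connected, and the interior of its convex hull contains the
set it replaces. The hyperplanes meeting such an interior form an open set, and
the hyperplanes meeting $C$ form a compact set. So finitely many of the
replacements form a barrier. Their total length is at most
$(1+8d^{3/2}\eta)(\HH^1(\Gamma)+\eta)+4d^{3/2}\eta$, which is less than $L$ for
small $\eta$.
\end{proof}

\paragraph{The Crofton bound.}
Let $\nu$ be the motion-invariant measure on the $m$-flats of $\RR^d$, scaled so
that the flats meeting $B^d$ have measure $1$. The flats meeting a ball of
radius $r$ then have measure $r^k$. Crofton's formula~\cite[3.2.26]{Fe69} states
that, for every $k$-rectifiable set $\Gamma$,
\begin{equation} \label{eq:crofton}
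\int \#(\Gamma\cap F) \dd\nu(F) = \frac{\HH^k(\Gamma)}{V_k(B^d)},
\qquad\text{where}\quad V_k(B^d)=\binom dk \frac{\kappa_d}{\kappa_m}.
\end{equation}
The flats meeting $C$ have measure $V_k(C)/V_k(B^d)$; see~\cite{SW08}. This
gives $b_k(C)\ge V_k(C)$. We will use the standard estimate
$V_1(B^d)\le\sqrt{2\pi d}$.

\paragraph{Spreading out a weighted point set.}
The next lemma is a regularized form of the radial isotropic position of
Forster~\cite{Fo02}. It plays the role that the projection onto a subspace of
half the dimension plays in Nazarov's proof for connected curves.

\begin{lemma} \label{L:position}
Let $p_1,\dots,p_n\in\RR^d$ have positive weights $\ell_1,\dots,\ell_n$ with sum
$L$. There is a symmetric matrix $A$, with eigenvalues in $(0,1]$ and
$\tr A^2\ge d/2$, with the following property. Put $q_i=Ap_i$ and
$I=\{i : |q_i|\ge 1/32\}$, and let $e_i=q_i/|q_i|$ for $i \in I$. Then
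\begin{equation} \label{eq:spread}
\sum_{i\in I} \ell_i \ip{e_i}{h}^2 \le \frac{4L}{d}\,|h|^2
\qquad\text{for all } h\in\RR^d.
\end{equation}
\end{lemma}
\begin{proof}
Put $\eta=1/32$. On positive definite matrices $S$, consider the function
$$ \ln\det S-\tr S-\frac{d}{2L}\sum_{i=1}^n \ell_i
\ln\left(\eta^2+\ip{Sp_i}{p_i}\right). $$
It tends to $-\infty$ when an eigenvalue of $S$ tends to $0$ or to $\infty$, so
it has a maximizer $S$. Let $A=S^{1/2}$. Setting the gradient equal to zero and
multiplying by $A$ on both sides, we get
$$ \Id-A^2=\frac{d}{2L}\sum_{i=1}^n \ell_i\,
\frac{q_iq_i^{T}}{\eta^2+|q_i|^2}. $$
The right side is positive semidefinite and has trace at most $d/2$. This gives
the claims on the eigenvalues and the trace. The left side is at most $\Id$, and
$\eta^2+|q_i|^2\le 2|q_i|^2$ for $i\in I$. This gives~\eqref{eq:spread}.
\end{proof}

\paragraph{Setup for the lower bound.}
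For $d\ge2$ we use the parameters
$$ J=\lceil 2\ln d\rceil+2,\qquad K=3\sqrt J,\qquad
\sigma=\frac{1}{10\sqrt J},\qquad \mu=\frac{\sigma}{512}. $$
Note that $4\le J\le 7\ln d$ and $d^2e^{-J}\le e^{-2}$.

\section{Blocking hyperplanes: proof of Theorem~\ref{T1}} \label{sec:T1}

Let $\Gamma$ be a union of segments $s_i=p_i+[0,\ell_i]\tau_i$, $1\le i\le n$,
where the $\tau_i$ are unit vectors. After subdividing, we may assume that
$0<\ell_i\le 1/32$. Suppose that
\begin{equation} \label{eq:short}
L=\sum_{i=1}^n \ell_i \le \frac{d^2}{46080\,J^{3/2}}.
\end{equation}
We will find a hyperplane that meets $Q^d$ and misses $\Gamma$.

We move a hyperplane for as long as it is blocked, and charge the motion to the
segments that block it. Dumitrescu and Jiang~\cite{DJ14} used a scheme of this
kind in the plane, with a deterministic monotone sweep. Here the motion is a
martingale, and the analysis has three parts:
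\begin{itemize} \itemsep 1pt
\item In a suitable parametrization, the hyperplanes blocked by one segment lie
in a thin plank.
\item A martingale spends little time crossing a thin plank. Together
with~\eqref{eq:spread}, this makes the total motion small in every direction.
\item Since the motion is small, almost all planks stay very thin, and the
final hyperplane still meets the cube.
\end{itemize}

Apply Lemma~\ref{L:position} to the points $p_i$ with weights $\ell_i$, and let
$A$, $q_i$, $I$, $e_i$ be as in that lemma. For $v\in\RR^d$ put
$$ H(v)=\{x\in\RR^d : \ip{v}{Ax}=d/8\}. $$
This is a hyperplane unless $v=0$. For $i\in I$, call $s_i$ \emph{bad at $v$} if
$|\ip{v}{e_i}|>K$ or $|\ip{v}{A\tau_i}|>K$. Define
$$ w_i=\frac{144\,J\,\ell_i}{d},\qquad w_i'=64\,\ell_i. $$

\begin{lemma} \label{L:plank}
Suppose that $|v|\le2\sqrt d$ and that $H(v)$ meets $s_i$. Then $i\in I$, and
$$ \left|\ip{v}{e_i}-\frac{d}{8|q_i|}\right|\le w_i'. $$
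If moreover $s_i$ is not bad at $v$, the same holds with $w_i$ in place of
$w_i'$.
\end{lemma}
\begin{proof}
Since $H(v)$ meets $s_i$,
\begin{equation} \label{eq:meet}
|\ip{v}{q_i}-d/8|\le \ell_i\,|\ip{v}{A\tau_i}|.
\end{equation}
The right side is at most $\sqrt d/16\le d/16$, so $\ip{v}{q_i}\ge d/16$. It
follows that $|q_i|\ge\sqrt d/32$, hence $i\in I$, and also that
$1/|q_i|\le 16\ip{v}{e_i}/d$. Dividing~\eqref{eq:meet} by $|q_i|$ gives
$$ \left|\ip{v}{e_i}-\frac{d}{8|q_i|}\right|
\le \frac{16\,\ell_i}{d}\,|\ip{v}{e_i}|\,|\ip{v}{A\tau_i}|. $$
The product of the last two factors is always at most $4d$. It is at most
$K^2=9J$ if $s_i$ is not bad at $v$.
\end{proof}

\paragraph{The procedure {\sc WALK}.}
Fix a step length $a>0$ that is at most $\sigma$ and at most each of the numbers
$w_i,w_i'$. Choose $v_0$ uniformly from $\{-1,1\}^d$. Initially no segment is
marked. At time $j=0,1,2,\dots$ do the following.
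\begin{enumerate} \itemsep 1pt
\item Mark every segment that is bad at $v_j$. Marks are never removed.
\item If $|v_j|>2\sqrt d$, or if the marked segments have total length greater
than $\mu$, stop with \emph{failure}.
\item Otherwise, if $H(v_j)$ misses $\Gamma$, stop with \emph{success}.
\item Otherwise, let $i$ be the least index such that $H(v_j)$ meets $s_i$. By
Lemma~\ref{L:plank}, $i\in I$. Put $v_{j+1}=v_j\pm a e_i$, with the sign chosen
by a fresh fair coin. We \emph{charge} this step to $s_i$.
\end{enumerate}
After the procedure stops, we keep $v_j$ constant. Then $(v_j)$ is a martingale
with $|v_j|\le3\sqrt d$. The quantity $\EE|v_j-v_0|^2$ is bounded, and it equals
$a^2$ times the expected number of steps made before time $j$. So {\sc WALK}
stops almost surely. Let $v_\infty$ be its final position. By a \emph{history}
we mean an initial sequence $(v_0,\dots,v_j)$ of positive probability. A history
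determines the marks, whether the procedure has stopped, and if not, the segment
to be charged next.

The first estimate is a discrete form of Tanaka's formula for local time.

\begin{lemma} \label{L:local}
Let $(X_j)$ be a bounded real martingale with limit $X_\infty$, let $t\in\RR$,
and let $0<a\le w$. Suppose that some steps $j\to j+1$ are selected, each on the
basis of the information available at time $j$, and that every selected step
satisfies $|X_j-t|\le w$ and $|X_{j+1}-X_j|=a$. Then the number $N$ of selected
steps satisfies
$$ a^2\,\EE N\le 4w\,\EE|X_\infty-X_0|. $$
\end{lemma}
\begin{proof}
Let $\varphi(x)=(x-t)^2/2$ for $|x-t|\le2w$, and continue $\varphi$ along its
tangent lines outside this interval. Then $\varphi$ is convex and
$2w$-Lipschitz. The conditional expectation of $\varphi(X_{j+1})-\varphi(X_j)$ is
nonnegative at every step, and equals $a^2/2$ at a selected step. Summing over
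$j$, we obtain
\begin{equation*}
\frac{a^2}{2}\,\EE N\le\EE\left[\varphi(X_\infty)-\varphi(X_0)\right]
\le2w\,\EE|X_\infty-X_0|. \qedhere
\end{equation*}
\end{proof}

Next we bound the variance that remains at any stage of the walk. This is the
main step.

\begin{lemma} \label{L:variance}
For every history $(v_0,\dots,v_j)$ and every vector $h$ with $|h|\le1$,
$$ \EE\left[\ip{v_\infty-v_j}{h}^2 \,\middle|\, v_0,\dots,v_j\right]\le\sigma^2. $$
\end{lemma}
\begin{proof}
Let $\sigma_*^2$ be the supremum of the left side over all histories and all such
$h$. It is finite because the walk is bounded. Fix a history and a vector $h$;
all expectations and probabilities below are conditioned on this history. Among
the steps made from time $j$ on, let $N_i$ count those charged to $s_i$ while
$s_i$ is unmarked, and let $N_i'$ count those charged to $s_i$ while it is
marked. Martingale increments are orthogonal, so
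\begin{equation} \label{eq:orth}
\EE\ip{v_\infty-v_j}{h}^2=\sum_{i\in I}a^2\,(\EE N_i+\EE N_i')\,\ip{e_i}{h}^2.
\end{equation}

Consider the martingale $(\ip{v_l}{e_i})_{l\ge j}$. By Lemma~\ref{L:plank}, each
step counted by $N_i$ starts with this martingale within $w_i$ of $d/(8|q_i|)$,
and it changes the martingale by $\pm a$. Lemma~\ref{L:local} and the
Cauchy--Schwarz inequality give
\begin{equation} \label{eq:unmarked}
a^2\,\EE N_i\le4w_i\,\sigma_*.
\end{equation}
For $N_i'$, condition further on the history up to the moment when the first
step counted by $N_i'$ is about to be made, if there is one. This moment is a
stopping time. The same argument, started at that moment and with $w_i'$ in
place of $w_i$, gives
\begin{equation} \label{eq:marked}
a^2\,\EE N_i'\le4w_i'\,\sigma_*\,\PP(N_i'>0).
\end{equation}
Every segment with $N_i'>0$ is already marked when the last step of the walk
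begins. By rule~2, these segments have total length at most $\mu$. Therefore
$\sum_i\ell_i\,\PP(N_i'>0)\le\mu$.

Substitute~\eqref{eq:unmarked} and~\eqref{eq:marked} into~\eqref{eq:orth}.
Use~\eqref{eq:spread} for the unmarked part, and $\ip{e_i}{h}^2\le1$ for the
marked part. By~\eqref{eq:short} and the choice of $\mu$,
$$ \EE\ip{v_\infty-v_j}{h}^2
\le\sigma_*\left(\frac{576\,J}{d}\cdot\frac{4L}{d}+256\,\mu\right)
\le\sigma_*\left(\frac\sigma2+\frac\sigma2\right). $$
Taking the supremum yields $\sigma_*^2\le\sigma_*\sigma$, so $\sigma_*\le\sigma$.
\end{proof}

Since this bound holds after every history, it implies exponential tails, by
the usual John--Nirenberg argument.

\begin{lemma} \label{L:tail}
Each segment is marked during {\sc WALK} with probability at most $6e^{-J}$.
\end{lemma}
\begin{proof}
Let $|h|\le1$ and $X_j=\ip{v_j-v_0}{h}$. Put $T_0=0$, and let $T_r$ be the first
time $j>T_{r-1}$ with $|X_j-X_{T_{r-1}}|\ge2\sigma$, or $\infty$ if there is
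none. By Lemma~\ref{L:variance} and the Doob--Kolmogorov maximal inequality,
$\PP(T_r<\infty)\le\frac14\PP(T_{r-1}<\infty)$. A step changes $X_j$ by at most
$a\le\sigma$, so $|X_j|<3r\sigma$ for all $j\le T_r$. Hence
$$ \PP\left(\sup\nolimits_j|X_j|\ge3J\sigma\right)\le\PP(T_J<\infty)\le4^{-J}. $$
We have $3J\sigma<K/2$. Also, Hoeffding's inequality gives
$\PP(|\ip{v_0}{h}|>K/2)\le2e^{-K^2/8}\le2e^{-J}$. So
$\sup_j|\ip{v_j}{h}|>K$ has probability at most $3e^{-J}$. Apply this to $h=e_i$
and to $h=A\tau_i$.
\end{proof}

\begin{lemma} \label{L:fail}
The procedure {\sc WALK} fails with probability less than $1/12$.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:tail}, Markov's inequality and~\eqref{eq:short}, the marked
length exceeds $\mu$ with probability at most
$$ \frac{6e^{-J}L}{\mu}=30720\,\sqrt J\,e^{-J}L
\le\frac{2\,d^2e^{-J}}{3J}\le\frac{e^{-2}}{6}<0.03. $$
Summing Lemma~\ref{L:variance} over an orthonormal basis gives
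$\EE|v_\infty-v_0|^2\le d\sigma^2$. If $|v_\infty|>2\sqrt d$, then
$|v_\infty-v_0|^2>d$, and this has probability at most $\sigma^2\le1/400$. The
two probabilities add up to less than $1/12$.
\end{proof}

\paragraph{The final hyperplane meets the cube.}
Let $Y=\ip{v_\infty}{Av_0}$. By the martingale property,
$$ \EE Y=\EE\ip{v_0}{Av_0}=\tr A\ge\tr A^2\ge d/2. $$
We always have $Y\le|v_\infty|\,|v_0|\le3d$. By Lemma~\ref{L:fail}, the failed
runs contribute less than $d/4$ to $\EE Y$. So some successful run has
$Y\ge d/4$. For this run, the linear function $x\mapsto\ip{v_\infty}{Ax}$
vanishes at the center of $Q^d$ and is at least $d/8$ at the vertex $v_0/2$.
Thus $H(v_\infty)$ is a hyperplane that meets $Q^d$ and misses $\Gamma$.

Consequently, no finite union of segments satisfying~\eqref{eq:short} is a
barrier for $Q^d$. By Lemma~\ref{L:segments}, and since
$46080\cdot7^{3/2}<10^6$,
$$ b_1(Q^d)\ge\frac{d^2}{46080\,J^{3/2}}\ge10^{-6}\,\frac{d^2}{(\ln d)^{3/2}}. $$
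The bound for the ball follows from $B^d\supset(2/\sqrt d)\,Q^d$. This proves
Theorem~\ref{T1}. \qed

\paragraph{Remark.}
The marks are needed because the number of segments is arbitrary. It can happen
that every starting point $v_0$ makes some segment bad, so a union bound is not
available. The proof only requires the bad segments to have small total length.
The walk avoids them as well, using the wider planks $w_i'$.

\section{Flats of any dimension: proof of Theorem~\ref{T2}} \label{sec:T2}

\subsection{The lower bound by slicing}

By Theorem~\ref{T1} and the estimate $V_1(B^{m+1})\le\sqrt{2\pi(m+1)}$, the
lower bound holds for $k=1$. The next lemma extends it to all $k$.

\begin{lemma} \label{L:slice}
For all $k,m\ge1$ we have $\rho(k,m)\ge\rho(1,m)$.
\end{lemma}
\begin{proof}
Let $k\ge2$ and let $\Gamma$ be a $k$-barrier for $B^d$. For an $(m+1)$-flat $W$,
let $r(W)$ be the radius of $W\cap B^d$, with $r(W)=0$ if this set is empty. Let
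$\nu_W$ be the invariant measure on the hyperplanes of $W$, normalized in $W$ as
in Section~\ref{sec:prelim}. By uniqueness of invariant measures, there is an
invariant measure $\omega$ on the $(m+1)$-flats such that
$\nu=\int\nu_W\dd\omega(W)$. Evaluating both sides on the flats that meet $B^d$
gives $\int r(W)\dd\omega(W)=1$.

For almost every $W$, the slice $\Gamma\cap W$ is
$1$-rectifiable~\cite[3.2.22]{Fe69}. It meets every hyperplane of $W$ that meets
$W\cap B^d$, so its length is at least $r(W)\,b_1(B^{m+1})$.
Applying~\eqref{eq:crofton} in $\RR^d$ and in $W$, we get
\begin{equation*}
\frac{\HH^k(\Gamma)}{V_k(B^d)}
=\int\frac{\HH^1(\Gamma\cap W)}{V_1(B^{m+1})}\dd\omega(W)
\ge\rho(1,m)\int r(W)\dd\omega(W)=\rho(1,m). \qedhere
\end{equation*}
\end{proof}

\subsection{An upper bound from concentric disks}

All implied constants in this subsection are absolute. Let $X$ be the absolute
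value of the first coordinate of a uniform random unit vector in $\RR^{m+1}$,
and put $M=\EE X^k$. Let $E$ be a uniform random $k$-dimensional subspace of
$\RR^d$, and let $F$ be an $m$-flat at distance $r>0$ from the origin. The linear
span of $F$ has dimension $m+1$, and $E$ meets it in a uniform random line. So
almost surely $E\cap F$ is a single point, whose norm is distributed as $r/X$.
This last statement also holds for $r=0$. Averaging~\eqref{eq:crofton} over the
disks $E\cap B^d$ gives
\begin{equation} \label{eq:M}
\frac{\kappa_k}{V_k(B^d)}=\int_0^1\PP(X\ge r)\,k r^{k-1}\dd r=M.
\end{equation}

\begin{lemma} \label{L:radius}
There is $s>0$ such that $p=\PP(X>s)$ satisfies $s^kp=\Omega(M/k)$ and
$\ln(2/p)=O(k)$.
\end{lemma}
\begin{proof}
If $g$ is a standard Gaussian vector in $\RR^{m+1}$, then
$\EE X^j=\EE|g_1|^j/\EE|g|^j$. We have $\EE|g_1|^{k+2}=(k+1)\EE|g_1|^k$ and
$\EE|g|^{k+2}=(d+1)\EE|g|^k$. So $\EE X^{k+2}=s_0^2M$, where
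$s_0^2=(k+1)/(d+1)$. By H\"older's inequality, the second identity also gives
$(\EE|g|^k)^{1/k}\le\sqrt{d+1}$. Since $(\EE|g_1|^k)^{1/k}=\Omega(\sqrt k)$, we
obtain $M\ge(cs_0)^k$ for an absolute constant $c\in(0,1)$.

Each of the events $X\le cs_0/4$ and $X>2s_0$ therefore contributes at most
$M/4$ to $\EE X^k$. The remaining range is covered by $O(k)$ intervals
$(s,(1+1/k)s]$ with $s\le2s_0$. One of them contributes $\Omega(M/k)$, while its
contribution is at most $e\,s^k\,\PP(X>s)$. For this $s$ we have
$s^kp=\Omega(M/k)$, and hence $p=\Omega((c/2)^k/k)$.
\end{proof}

Put $R=1/s$. Describe $E$ by a $d\times k$ matrix $G$ whose columns form an
orthonormal basis of $E$. Write $F=\{x:Ux=b\}$, where $U$ is a $k\times d$
matrix. The set $E\cap F$ is a single point of norm less than $R$ exactly when
\begin{equation} \label{eq:poly}
R^2\det(UG)^2-|\adj(UG)\,b|^2>0.
\end{equation}
If $F$ meets $B^d$, a random $G$ satisfies~\eqref{eq:poly} with probability at
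least $p$.

We use two standard facts. First, a family of sets defined by one polynomial
inequality, of degree $D$ in $n$ real parameters, has VC-dimension
$O(n\ln(2D))$~\cite{GJ95}. The sets of matrices $G$ defined by~\eqref{eq:poly}
have $k(d+1)$ parameters $(U,b)$ and degree $2k$. So their VC-dimension is at
most $\Delta=O(kd\ln(2k))$. Second, by the $\eps$-net
theorem~\cite{HW87,BEHW89}, there are $O((\Delta/p)\ln(2/p))$ matrices $G$ such
that every set of the family with probability at least $p$ contains one of
them. The corresponding $k$-dimensional disks of radius $R$, centered at the
origin, form a $k$-barrier for $B^d$. By Lemma~\ref{L:radius} and~\eqref{eq:M},
its measure is
$$ O\left(\Delta\,\ln(2/p)\,\frac{\kappa_k}{s^kp}\right)
=O\left(k^3\ln(2k)\,d\right)\cdot V_k(B^d). $$

\subsection{An upper bound from random polytopes}

It remains to show that $\rho(k,m)\le c(m)$. We cover the ball by a sequence of
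random polytopes and keep, from the $k$-skeleton of each, the part not hidden by
the earlier ones. Keeping only the new part of each random piece is the device
used for foams in~\cite{KORW08}. The polytopes are zero cells of Poisson
hyperplane processes of the type studied in~\cite{HHRT15}.

Write a hyperplane as $\{x:\ip{x}{u}=r\}$, with $|u|=1$ and $r>0$. Let $\Theta$
be the measure $\gamma\,r^{d-1}\dd r\dd u$, where $\mathrm{d}u$ is the uniform
probability measure on the sphere. Choose $\gamma$ so that
$\gamma\,\EE(u_1)_+^d=d/2$. The hyperplanes that separate $x$ from the origin
then have measure $Z(x)=|x|^d/2$. Put $\zeta(x)=\gamma\,\EE\ip{x}{u}_+^{d-1}$.
Since
$\EE(u_1)_+^{d}\ge\EE(u_1)_+^{d+1}=\frac{d}{2d-1}\,\EE(u_1)_+^{d-1}$, we have
\begin{equation} \label{eq:zeta}
\zeta(x)\le d\,|x|^{d-1}.
\end{equation}

For $j=2,3,\dots$ take independent Poisson processes of hyperplanes with
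intensity measures $(\ln j)\,\Theta$. Let $P_j$ be the closed cell of the $j$th
process that contains the origin. Almost surely $P_j$ is a bounded polytope,
because the process is locally finite and its normals are dense in the sphere.
We have $\PP(x\in\inter P_j)=j^{-Z(x)}$. Let $\Sigma_j$ be the union of the
$k$-dimensional faces of $P_j$, and put
$$ \Gamma=\bigcup_{j\ge2}\Bigl(\Sigma_j\setminus\bigcup_{2\le l<j}\inter P_l\Bigr). $$

\begin{lemma} \label{L:blocks}
Almost surely, $\Gamma$ meets every $m$-flat that meets $B^d$.
\end{lemma}
\begin{proof}
On $B^d$ we have $Z\le1/2$. So $B^d$ is covered by finitely many small balls $D$
such that the hyperplanes meeting the convex hull of $D\cup\{0\}$ have
$\Theta$-measure at most $1$. Each such ball lies in $P_j$ with probability at
least $1/j$. By the second Borel--Cantelli lemma, almost surely there is $n$ such
that $P=P_2\cup\dots\cup P_n$ contains $B^d$.

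Let $F$ be an $m$-flat that meets $B^d$, and let $x$ be a point of $F\cap P$
farthest from the origin. Then $x$ is not the midpoint of any nondegenerate
segment in $F\cap P$. In particular, $x\notin\inter P_l$ for all $l\le n$. Take
$j\le n$ with $x\in P_j$. The face of $P_j$ containing $x$ in its relative
interior has dimension at most $k$, since otherwise it would meet $F$ in such a
segment. Thus $x\in\Sigma_j$, and so $x\in\Gamma$.
\end{proof}

\begin{lemma} \label{L:size}
We have $\EE\,\HH^k(\Gamma)=O_m(d^m\kappa_d)$, where the implied constant depends
only on $m$.
\end{lemma}
\begin{proof}
A point of $\Sigma_j$ lies on $m$ hyperplanes of the $j$th process, and no other
hyperplane of that process separates it from the origin. For a Borel function
$f\ge0$, the Slivnyak--Mecke formula~\cite[Corollary~3.2.3]{SW08} gives
$$ \EE\int_{\Sigma_j}f\dd\HH^k\le\frac{(\ln j)^m}{m!}
\int\left(\int_{H_1\cap\dots\cap H_m}f(x)\,j^{-Z(x)}\dd\HH^k(x)\right)
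\dd\Theta^m(H_1,\dots,H_m). $$
For fixed unit normals $u_1,\dots,u_m$, apply the coarea formula to the linear
map $x\mapsto(\ip{x}{u_1},\dots,\ip{x}{u_m})$, whose Jacobian is at most $1$.
After averaging over the normals, we find that the right side is at most
$$ \frac{(\ln j)^m}{m!}\int_{\RR^d}f(x)\,j^{-Z(x)}\,\zeta(x)^m\dd x. $$
Take for $f(x)$ the probability that $x$ lies in the interior of no earlier
polytope, and sum over $j$. By independence,
\begin{equation} \label{eq:S}
\EE\,\HH^k(\Gamma)\le\int_{\RR^d}\zeta(x)^m\,S(Z(x))\dd x,
\qquad S(z)=\sum_{j\ge2}(\ln j)^m\,j^{-z}\prod_{2\le l<j}(1-l^{-z}).
\end{equation}

We claim that $S(z)=O_m(2^{-z})$ for all $z\ge0$. For $z\ge2$ this follows from
$j^{-z}\le2^{2-z}j^{-2}$. For the other values of $z$ it suffices to show that $S$
is bounded. Consider independent trials $j=2,3,\dots$ with success probabilities
$j^{-z}$, and let $N$ be the index of the first success. Then
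$S(z)=\EE[(\ln N)^m;\,N<\infty]$. Let $\lambda\ge1$. If $z\ge1+\lambda^{-1/2}$,
then
$$ \PP(e^\lambda<N<\infty)\le\sum_{j>e^\lambda}j^{-1-\lambda^{-1/2}}
\le(1+\sqrt\lambda)\,e^{-\sqrt\lambda}. $$
If $z<1+\lambda^{-1/2}$, then $j^{-z}\ge1/(ej)$ for $2\le j\le e^{\sqrt\lambda}$,
and so
$$ \PP(N>e^\lambda)\le\PP\bigl(N>e^{\sqrt\lambda}\bigr)
\le e^{-(\sqrt\lambda-1)/e}. $$
The sum of these two bounds does not depend on $z$ and decays faster than any
power of $\lambda$. The claim follows.

Finally, substitute $y=|x|^d$ in~\eqref{eq:S} and use~\eqref{eq:zeta}:
\begin{equation*}
\EE\,\HH^k(\Gamma)
=O_m\left(d^m\kappa_d\int_0^\infty(1+y)^m\,2^{-y/2}\dd y\right)
=O_m(d^m\kappa_d). \qedhere
\end{equation*}
\end{proof}

By Lemmas~\ref{L:blocks} and~\ref{L:size}, some outcome $\Gamma$ is a $k$-barrier
of measure $O_m(d^m\kappa_d)$. By~\eqref{eq:crofton},
$V_k(B^d)\ge(d/m)^m\kappa_d/\kappa_m$. Hence $\rho(k,m)\le c(m)$, and
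Theorem~\ref{T2} is proved. \qed

\section{A sharp bound for discrete barriers: proof of Theorem~\ref{T3}}
\label{sec:T3}

A ball has the same width in every direction. For this reason the random walk
can be replaced by the extremal argument from Bang's solution of the plank
problem~\cite{Ba51}. Bang's argument has been combined with bounds of the
type~\eqref{eq:spread} before, for other purposes; see~\cite{Na98,YY21}.

\paragraph{The lower bound.}
Consider balls with centers $p_i$ and radii $0<r_i\le1/3$, and suppose that
$\sum_i r_i\le d/144$. Apply Lemma~\ref{L:position} with the weights $r_i$. We
obtain
\begin{equation} \label{eq:balls}
\sum_{i\in I}r_i\ip{e_i}{h}^2\le|h|^2/36\qquad\text{for all } h.
\end{equation}
Since $\tr A^2\ge d/2$, there is a unit vector $v_0$ with $|Av_0|\ge1/\sqrt2$.
For $i\in I$ put $a_i=3r_i/|q_i|^2$. Choose $T\subseteq I$ to maximize
$$ \Bigl|v_0+\sum_{i\in T}a_iq_i\Bigr|^2-\sum_{i\in T}a_i, $$
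and let $v=v_0+\sum_{i\in T}a_iq_i$. Comparing $T$ with the sets obtained by
removing or adding one index, we find that
\begin{equation} \label{eq:bang}
\ip{v}{q_i}\ge\frac12+\frac{3r_i}{2}\quad(i\in T),\qquad
\ip{v}{q_i}\le\frac12-\frac{3r_i}{2}\quad(i\in I\setminus T).
\end{equation}
In particular, $2\ip{v}{q_i}\ge1$ for $i\in T$. For a unit vector $h$, the
Cauchy--Schwarz inequality and~\eqref{eq:balls} now give
$$ |\ip{v-v_0}{h}|\le\sum_{i\in T}2a_i\ip{v}{q_i}\,|\ip{q_i}{h}|
=6\sum_{i\in T}r_i\ip{v}{e_i}\,|\ip{e_i}{h}|\le\frac{|v|}{6}. $$
It follows that $|v-v_0|\le1/5$, and therefore $1/2<|Av|\le|v|\le6/5$.

The hyperplane $H=\{x:\ip{Av}{x}=1/2\}$ meets $B^d$, because $|Av|>1/2$. Its
distance from $p_i$ is at least $\frac56\,|\ip{v}{q_i}-1/2|$. For $i\in I$ this
is at least $5r_i/4$, by~\eqref{eq:bang}. For $i\notin I$ it is at least
$\frac56\left(\frac12-\frac65\cdot\frac1{32}\right)>\frac13$. So $H$ misses all
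the balls.

\paragraph{The upper bound.}
By Kashin's theorem~\cite{Ka77}, there are two orthonormal bases
$f_1,\dots,f_d$ and $f_{d+1},\dots,f_{2d}$ of $\RR^d$ such that
$\sum_{j}|\ip{u}{f_j}|\ge c\sqrt d$ for every unit vector $u$, where $c>0$ is an
absolute constant. The terms smaller than $c/(8\sqrt d)$ contribute at most
$c\sqrt d/4$ to this sum. So do the terms larger than $8/(c\sqrt d)$, because
$\sum_j\ip{u}{f_j}^2=2$. Hence for every unit vector $u$ there is $j$ with
$$ \frac{c}{8\sqrt d}\le|\ip{u}{f_j}|\le\frac{8}{c\sqrt d}. $$
Take as centers the points $l\,(\eps c\sqrt d/8)\,f_j$, for $1\le j\le2d$ and all
integers $l$ with $|l|\le\lceil64/(c^2\eps)\rceil$. There are $O(d/\eps)$ of them.
For the index $j$ above, the values of $\ip{u}{\cdot}$ at these centers have gaps
at most $\eps$ and span an interval containing $[-1,1]$. So every hyperplane with
normal $u$ that meets $B^d$ passes within $\eps$ of a center. \qed

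\section{Conclusion} \label{sec:conclusion}

Allowing a hyperplane barrier for the ball or the cube to be disconnected saves
at most a factor $O(\log^{3/2}d)$, although the Crofton bound leaves room for a
saving of order $d$. We have not been able to remove this logarithmic factor.
It arises in Lemma~\ref{L:tail}, where each segment has to be marked with only
polynomially small probability. Our constants are also too small to give
anything new in low dimensions. Theorem~\ref{T3} and Nazarov's bound for
connected curves both point to the following.

\begin{conjecture}
$b_1(B^d)=\Theta(d^{3/2})$ and $b_1(Q^d)=\Theta(d^2)$.
\end{conjecture}

Two further questions remain open.
\begin{itemize} \itemsep 1pt
\item[(1)] By Theorem~\ref{T2}, $\sup_k\rho(k,m)$ is finite and grows at least
almost linearly in $m$. Is it bounded by a polynomial in $m$?
\item[(2)] For fixed $m$, is $b_{d-m}(C)/V_{d-m}(C)$ bounded over all dimensions
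$d$ and all convex bodies $C$?
\end{itemize}

\end{document}
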